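\documentclass[reqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.54cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\PP}{\mathcal P}
\newcommand{\NN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\vis}{\mathsf{vis}}
\DeclareMathOperator{\Var}{\mathsf{Var}}
\DeclareMathOperator{\dist}{\mathsf{dist}}
\DeclareMathOperator{\lk}{\mathsf{lk}}
\DeclareMathOperator{\rk}{\mathsf{rk}}
\DeclareMathOperator{\nul}{\mathsf{nul}}

\begin{document}

\title[Betti numbers of random connection hypergraphs]{Normal and Stable Limits for the Betti Numbers\\ of Random Connection Hypergraphs}
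\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove limit theorems for the Betti numbers of the random connection hypergraph of Brun, Hirsch, Juh\'asz and Otto, in every degree $m$ and for all weight exponents $\gamma,\gamma'\in(0,1)$. If $\max(\gamma,\gamma')<1/2$, the limit is normal with positive variance. Normality was previously known for $\gamma<1/4$ and $\gamma'<1/(4m+4)$. Otherwise, the centered Betti number is approximated by a linear combination of the centered total weights. This gives a normal limit with a logarithmic correction at the threshold and the conjectured stable limit beyond it. The coefficients are always negative for $m=0$. For every $m\ge1$ they take both signs, and there are parameters at which the stable limit degenerates. The main tool is a collapse of the Dowker complex onto cliques of a visibility graph. We also determine the limit law of the simplex counts whenever their intensity is finite.
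\end{abstract}

\maketitle
\subsection*{Keywords} Dowker complex; Betti number; Poisson point process; stable distribution; visibility graph

\section{Introduction}\label{sec:int}

The random connection hypergraph model (RCHM) of Brun, Hirsch, Juh\'asz and Otto~\cite{BHJO} describes collaboration data by two Poisson processes on the line, the authors and the documents. Every point has a Pareto weight, and an author is joined to a document if their distance is small compared with the product of their weights. The model is a bipartite relative of the age-dependent random connection model~\cite{GGLM}. Two exponents $\gamma,\gamma'\in(0,1)$ govern the tails of the weights, and the degrees have finite variance exactly when both are below $1/2$.

The topology of the RCHM is summarized by the Betti numbers of its Dowker complex. By~\cite[Theorem~2.4]{BHJO}, the $m$th Betti number is asymptotically normal, with possibly vanishing variance, if $\gamma<1/4$ and $\gamma'<1/(4m+4)$. All four data sets fitted in that paper have $\gamma>1/2$. On the basis of simulations, its authors conjecture a stable limit in this range and suggest that normality extends up to $\gamma=1/2$.

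Central limit theorems for Betti numbers of spatial complexes usually rest on stabilization and on moment bounds for the add-one cost~\cite{PY,YSA,HST,Trinh}. For random connection models, see~\cite{HJ,CT,Pabst}. Stable limits in scale-free spatial networks have been obtained for counting statistics, such as edges~\cite{HJ,BHJO}, simplices~\cite{BHJO} and other subgraphs~\cite{HO,HOT}. The functional limit theorems of~\cite{HJJ} for a dynamic RCHM also concern edge counts. We know of no stable limit theorem for Betti numbers in such a model.

There are two obstacles. First, the change of a Betti number is usually bounded by the number of new simplices, which is a high power of the degree of the added point. Second, Betti numbers are not sums of local terms, so it is unclear what a hub contributes. We overcome both, with the following results.
\begin{itemize}
\item We collapse the Dowker complex onto a subcomplex with linearly many simplices in each dimension. This yields asymptotic normality, with positive variance, for all $\gamma,\gamma'<1/2$.
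\item We show that a hub changes the Betti number by a deterministic multiple of its weight, to leading order. This yields the limit law for all remaining exponents.
\item We study the sign of this multiple. For $m\ge1$, the stable limit can be skewed to either side, and it can be degenerate. So the conjecture cannot be strengthened to a nondegenerate $1/\gamma$-stable limit at scale $n^\gamma$ for all parameters.
\item We extend the limit theorem for simplex counts~\cite[Theorem~2.6]{BHJO} to all exponents with finite simplex intensity, and correct it in part of its stated range.
\end{itemize}

Section~\ref{sec:mod} defines the model and states the results. Section~\ref{sec:vis} constructs the collapse, and Section~\ref{sec:clt} treats the normal regime. Sections~\ref{sec:hub}--\ref{sec:sign} treat hubs, the stable limit and its sign. Simplex counts are handled in Section~\ref{sec:simp}.

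\section{Model and main results}\label{sec:mod}

Fix $\gamma,\gamma'\in(0,1)$ and $\lambda,\lambda'>0$, and put $\alpha:=1/\gamma$ and $\alpha':=1/\gamma'$. Let $\mu,\mu'$ be the Pareto laws on $[1,\infty)$ with tails $t^{-\alpha}$ and $t^{-\alpha'}$. Let $\PP,\PP'$ be independent Poisson processes on $\R\times[1,\infty)$ with intensities $\lambda\dd x\,\mu(\mathrm da)$ and $\lambda'\dd z\,\mu'(\mathrm db)$. The coordinates are the \emph{location} and the \emph{weight}. An \emph{author} $p=(x,a)\in\PP$ and a \emph{document} $q=(z,b)\in\PP'$ are \emph{adjacent} if
\[ |x-z|\le ab. \]
This is the model of~\cite{BHJO}, with marks $u,w$ replaced by weights $a=u^{-\gamma}$, $b=w^{-\gamma'}$ and with range parameter $\beta=1$. Nothing is lost, since dividing all locations by $\beta$ turns $(\lambda,\lambda',\beta)$ into $(\beta\lambda,\beta\lambda',1)$. We write
\[ B(p):=\{(z,b)\colon b\ge |z-x|/a,\ b\ge1\} \]
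for the region adjacent to $p$, and define $B(q)$ likewise. The expected degrees of $p$ and $q$ are $2\lambda'a/(1-\gamma')$ and $2\lambda b/(1-\gamma)$.

For a bounded interval $W$, a point is \emph{in $W$} if its location is. Let $K(W)$ be the complex formed by the nonempty sets of documents in $W$ that have a common neighbor among the authors in $W$. By Dowker's theorem~\cite{Dowker}, the complex built on the other side of a finite bipartite graph has the same homology. Fix $m\ge0$ and a coefficient field, and set
\[ F(W):=\beta_m(K(W)),\qquad \beta_m^{(n)}:=F([0,n]). \]
Thus $\beta_m^{(n)}$ is the Betti number studied in~\cite{BHJO}, and every statement about authors has a counterpart for documents. The \emph{add-one cost} $D_pF(W)$ is the change of $F(W)$ when $p$ is added to the authors in $W$. We allow $p$ to lie outside $W$. Our first result shows that this cost grows at most linearly in the weight, whatever the value of $m$.

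\begin{proposition}[Linear add-one costs]\label{prop:cost}
For every $r\ge1$ there is $C_r<\infty$ such that $\|D_pF(W)\|_r\le C_r\,a$ for all $p=(x,a)$ and all $W$.
\end{proposition}

\begin{theorem}[Normal limit of Betti numbers]\label{thm:clt}
Let $m\ge0$ and $\gamma,\gamma'<1/2$. Then $\Var(\beta_m^{(n)})/n$ converges to some $\sigma^2\in(0,\infty)$, and
\[ n^{-1/2}\bigl(\beta_m^{(n)}-\E\beta_m^{(n)}\bigr)\xrightarrow{d}\NN(0,\sigma^2). \]
\end{theorem}

For heavier tails, we need the leading term of the cost. At distance $ta$ from an author of large weight $a$, its neighbors are essentially the documents of weight at least $t$. Let $\Delta_t(W)$ be the full simplex on the documents in $W$ of weight at least $t$, and put
\begin{equation}\label{eq:kappa}
h(W,t):=\beta_m\bigl(K(W)\cup\Delta_t(W)\bigr)-\beta_m(K(W)),\qquad
\kappa_m:=\lim_{L\to\infty}\frac2L\int_0^\infty\E h([0,L],t)\dd t.
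\end{equation}
Define $\kappa_m'$ by exchanging authors and documents. By the \emph{hub limit} we mean that $p=(x,a)$ and $W$ vary so that $a\to\infty$ and $\dist(x,\R\setminus W)/a\to\infty$.

\begin{proposition}[Cost of a hub]\label{prop:hub}
For all parameters, the limit $\kappa_m$ exists, is finite and is continuous in $\gamma$. In the hub limit, $D_pF(W)/a\to\kappa_m$ in $L^2$.
\end{proposition}

Let $A_n$ and $A_n'$ be the total weights of the authors and of the documents in $[0,n]$. Put $\theta:=\max(\gamma,\gamma')$, and let $s_n:=n^\theta$ if $\theta>1/2$ and $s_n:=\sqrt{n\log n}$ if $\theta=1/2$. If $\gamma=1/2$, let $S\sim\NN(0,\lambda)$. If $\gamma>1/2$, let $S$ be the centered, right-skewed $\alpha$-stable variable with
\begin{equation}\label{eq:stable}
\log\E e^{itS}=\lambda\int_0^\infty(e^{ity}-1-ity)\,\alpha y^{-\alpha-1}\dd y.
\end{equation}
Define $S'$ in the same way from $(\lambda',\gamma')$, independently of $S$.

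\begin{theorem}[Critical and stable limits of Betti numbers]\label{thm:stab}
Let $m\ge0$ and $\theta\ge1/2$. Then
\begin{equation}\label{eq:lin}
\E\bigl|\beta_m^{(n)}-\E\beta_m^{(n)}-\kappa_m(A_n-\E A_n)-\kappa_m'(A_n'-\E A_n')\bigr|=o(s_n).
\end{equation}
Consequently, jointly for any finite set of degrees $m$,
\[ s_n^{-1}\bigl(\beta_m^{(n)}-\E\beta_m^{(n)}\bigr)\xrightarrow{d}\kappa_m\one\{\gamma=\theta\}\,S+\kappa_m'\one\{\gamma'=\theta\}\,S'. \]
\end{theorem}

A hub fills in $m$-cycles. It also creates new ones, from $(m-1)$-cycles of heavy documents that bound only with the help of lighter documents. The next theorem shows that either effect can prevail.

\begin{theorem}[Sign of the hub constant]\label{thm:sign}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For all parameters, $\kappa_0<0$.
\item Let $m\ge1$ and fix $\lambda,\lambda',\gamma'$. Then $\kappa_m<0$ for all $\gamma$ close enough to $1$.
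\item Let $m\ge1$ and fix $\lambda',\gamma,\gamma'$ with $\gamma\ge1/2$ and
\begin{equation}\label{eq:cond}
(m+1)(\gamma+\gamma'-1)<\gamma(1-\gamma').
\end{equation}
Then $\kappa_m>0$ for all small enough $\lambda$.
\item Let $m\ge1$, $\gamma'<1/2$ and $\lambda'>0$. For every small enough $\lambda$ there is $\gamma\in(1/2,1)$ with $\kappa_m=0$. At this $\gamma$, $n^{-\gamma}(\beta_m^{(n)}-\E\beta_m^{(n)})\to0$ in probability.
\end{enumerate}
\end{theorem}

Condition~\eqref{eq:cond} holds whenever $\gamma+\gamma'\le1$. Hence the threshold $1/2$ in Theorem~\ref{thm:clt} is optimal for every $m$. For $m\ge1$, we do not determine the sign of $\kappa_m$ outside the ranges above. We also leave open whether its zero set is Lebesgue-null, and how large the fluctuations are on that set.

Finally, let $S_{n,m}$ count the sets of $m+1$ authors that share a document and whose heaviest member is in $[0,n]$. Its mean is finite if $\gamma'<1/(m+1)$ by~\cite[Proposition~2.1]{BHJO}. It is infinite otherwise, since a document of weight $b$ has a Poisson number of neighbors with mean of order $b$, and these carry order $b^{m+1}$ simplices.

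\begin{theorem}[Normal and stable limits of simplex counts]\label{thm:simp}
Let $m\ge1$ and $\gamma'<1/(m+1)$, and now put $\theta:=\max(\gamma,(m+1)\gamma')$.
\begin{enumerate}[label=(\alph*)]
\item If $\theta<1/2$, then $n^{-1/2}(S_{n,m}-\E S_{n,m})\xrightarrow{d}\NN(0,\sigma^2)$ for some $\sigma^2>0$.
\item If $\theta\ge1/2$, then Theorem~\ref{thm:stab} holds for $S_{n,m}$, with the document weights $b$ replaced by $b^{m+1}$, with $\gamma'$ replaced by $(m+1)\gamma'$, and with strictly positive constants $\tau_m,\tau_m'$ in place of $\kappa_m,\kappa_m'$.
\end{enumerate}
\end{theorem}

In~\cite[Theorem~2.6]{BHJO}, the limits are stated for $\gamma'<1/(2m+1)$ with a normalization that depends only on $\gamma$. Part~(b) shows that this needs a correction when $\gamma'\ge1/(2m+2)$ and $\gamma<(m+1)\gamma'$. Indeed, the proof of~\cite[Lemma~7.1(e)]{BHJO} uses an integral that is finite only for $\gamma'<1/(2m+2)$.

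We use the Mecke formula and the Poincar\'e inequality $\Var G\le\int\E(D_yG)^2\,\nu(\mathrm dy)$ for functionals of a Poisson process with intensity $\nu$; see~\cite[Theorems~4.4 and~18.7]{LP}. Positive constants $c,C$ may change from line to line. Locations and weights are almost surely distinct.

\section{Proof of Proposition~\ref{prop:cost}}\label{sec:vis}

The idea is that the regions $B(p)$ are convex and closed upwards, which makes most simplices redundant.

A document $s$ \emph{blocks} a pair of documents $\{q,r\}$ if its location is strictly between theirs and it lies on or above the segment $qr$. If no document blocks the pair, then $q$ and $r$ \emph{see} each other. This defines the visibility graph of a terrain, known in time series analysis from~\cite{Lacasa}. A \emph{clique} is a set of documents that see each other pairwise. Whether a set of documents in $W$ is a clique depends only on the documents in $W$.

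Call a complex $K$ on the documents in $W$ \emph{convex} if $\sigma\cup\{s\}\in K$ whenever $\sigma\in K$ and $s$ blocks a pair in $\sigma$. The full simplex $\Delta_p(W)$ on the documents in $W$ that lie in $B(p)$ is convex. So is $\Delta_t(W)$, and so is any union of convex complexes, such as $K(W)$. Let $K^\vis$ be the subcomplex of cliques in $K$. The next proof removes edges whose link is a cone, as in the edge collapses of~\cite{BP}.

\begin{lemma}[Collapse onto cliques]\label{lem:collapse}
Every convex complex $K$ collapses onto $K^\vis$.
\end{lemma}
\begin{proof}
List the blocked pairs $\{q,r\}$, $z_q<z_r$, by decreasing $z_r$, and for equal $r$ by increasing $z_q$. In this order, delete all simplices containing the pair. What remains at the end is $K^\vis$.

Consider the step for $\{q,r\}$. After a vertical shear, $q$ and $r$ have height $0$. Let $s$ be a highest document between them. Its height $g$ is nonnegative, so $s$ blocks the pair. Let $\sigma\supseteq\{q,r\}$ be a simplex that is still present. We claim that $\sigma\cup\{s\}$ is still present. It belongs to $K$, so we must check that no pair $\{s,v\}$ with $v\in\sigma$ has been deleted.

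If $z_v\le z_r$, then $\{s,v\}$ does not precede $\{q,r\}$ in the list. If $z_v>z_r$, then $v$ sees both $q$ and $r$, because $\sigma$ is still present. Thus $s$ is strictly below the segment $qv$, and the height of $v$ exceeds $g$. Hence the segment $sv$ passes strictly above all documents in $(z_s,z_r]$. From there on it stays above the unblocked segment $rv$. So $s$ sees $v$, and the claim follows.

The link of $\{q,r\}$ is therefore a cone with apex $s$, and the deletion is a collapse.
\end{proof}

Adding a simplex changes one Betti number by one. Hence, as in~\cite[Lemma~2.2]{YSA}, finite complexes $K\subseteq K^+$ satisfy
\begin{equation}\label{eq:lip}
|\beta_m(K^+)-\beta_m(K)|\le\#\{\sigma\in K^+\setminus K\colon\dim\sigma\in\{m,m+1\}\}.
\end{equation}
We count cliques by their lightest vertex. Let $U(q)$ be the set of documents that are heavier than $q$ and seen by $q$, and let $V(q):=\#U(q)$. At most
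\[ \xi(q):=2(1+V(q))^{m+1} \]
cliques of dimension $m$ or $m+1$ have lightest vertex $q$.

For a fixed point $q=(z,b)$, write the heavier documents as
\begin{equation}\label{eq:scale}
(z+b^{\alpha'}u/\lambda',\,by),\qquad u\in\R,\ y>1.
\end{equation}
The points $(u,y)$ form a Poisson process with intensity $\mathrm du\,\mu'(\mathrm dy)$, and $q$ becomes $(0,1)$. Let $d_+$ and $d_-$ be the values of $|u|$ at the first points with $y\ge2$ to the right and to the left of $q$.

\begin{lemma}[Visible documents]\label{lem:V}
The joint law of $(V(q),d_+,d_-)$ does not depend on $q$, and all its moments are finite.
\end{lemma}
\begin{proof}
The affine map~\eqref{eq:scale} preserves blocking, and a document lighter than $q$ cannot block $q$ from a heavier one. This gives the first claim. The variable $d_+$ is exponential. Given $d_+$, the number of points with $0<u<d_+$ is Poisson with mean at most $d_+$. A visible point with $u>d_+$ lies above the line $y=1+u/d_+$. The number of points with these two properties is conditionally Poisson with mean at most
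\[ \int_0^\infty(1+u/d_+)^{-\alpha'}\dd u=\frac{d_+}{\alpha'-1}. \]
The left side is symmetric.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cost}]
Let a region $B$ contain $N$ documents, with $\E N<\infty$, and let $r$ be a positive integer. Then $(\sum_{q\in\PP'\cap B}\xi(q))^r\le N^{r-1}\sum_{q\in\PP'\cap B}\xi(q)^r$. The Mecke formula, the Cauchy--Schwarz inequality and Lemma~\ref{lem:V} give
\begin{equation}\label{eq:mom}
\Bigl\|\sum_{q\in\PP'\cap B}\xi(q)\Bigr\|_r\le C_r(1+\E N).
\end{equation}
Adding $p$ replaces $K(W)$ by $K(W)\cup\Delta_p(W)$, and both complexes are convex. By Lemma~\ref{lem:collapse} and~\eqref{eq:lip},
\begin{equation}\label{eq:dom}
|D_pF(W)|\le\sum_{q\in\PP'\cap B(p)}\xi(q).
\end{equation}
Now apply~\eqref{eq:mom} with $B=B(p)$.
\end{proof}

The same argument bounds $F(W)$, $|h(W,t)|$ and $|D_pF(W)|$ by the sum of $\xi(q)$ over the documents in $W$. For $h(W,t)$, only documents of weight at least $t$ are needed. Thus, for fixed $|W|$, these variables have moments of all orders bounded uniformly in $t$ and $p$, and
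\begin{equation}\label{eq:htail}
\E|h(W,t)|\le C|W|\min(1,t^{-\alpha'}).
\end{equation}

\section{Proof of Theorem~\ref{thm:clt}}\label{sec:clt}

We combine Proposition~\ref{prop:cost} with the block approximation of Trinh~\cite{Trinh}. Stabilization follows from monotonicity of ranks, in the spirit of~\cite{HST}.

\begin{lemma}[Stabilization]\label{lem:stabil}
For each $p$, almost surely $D_pF(W)$ takes the same value for all $W$ containing a sufficiently large interval.
\end{lemma}
\begin{proof}
Let $W$ contain the finitely many documents in $B(p)$, and let $\Sigma_k$ be the set of $k$-simplices on these documents. Let $r_k(W)$ be the dimension of the span of $\partial\Sigma_k$ modulo the boundaries of $K(W)$. Then
\[ D_pF(W)=\#(\Sigma_m\setminus K(W))-r_m(W)-r_{m+1}(W). \]
All three terms are nonnegative integers that do not increase as $W$ grows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:clt}---normal limit}\label{ssec:block}
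Let $\varphi(a,R)$ be the supremum of $\E(D_pF(W)-D_pF(W'))^2$ over intervals $W,W'\supseteq[x-R,x+R]$. By~\eqref{eq:dom} and Lemma~\ref{lem:stabil}, $\varphi(a,R)\le Ca^2$ and $\varphi(a,R)\to0$ as $R\to\infty$. The same holds for documents.

Cut $[0,n]$ into blocks $I_j$ of length $L$ and a shorter remainder. Both weight laws have finite second moments. The Poincar\'e inequality therefore gives
\[ \Var\Bigl(F([0,n])-\sum_jF(I_j)\Bigr)\le CL+n\delta_L, \]
where $\delta_L$ is the sum of $\frac{2\lambda}{L}\int_0^{L/2}\int\varphi(a,R)\,\mu(\mathrm da)\dd R$ and its analogue for documents. By dominated convergence, $\delta_L\to0$. The $F(I_j)$ are i.i.d.\ with finite variance, so their sum satisfies the central limit theorem. Letting first $n\to\infty$ and then $L\to\infty$ proves the convergence of the variance and the normal limit.

\subsection{Proof of Theorem~\ref{thm:clt}---positive variance}\label{ssec:crown}
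We first build a sphere. Let $q_0,\dots,q_{m+1}$ be the points with locations $j/(m+1)$ on the graph of $f(z):=1+z/4+z^2/8$. Raise the tangent at $q_i$ slightly, so that $q_i$ is strictly below it and the other $q_j$ are strictly above it. This line has slope in $[1/4,1/2]$ and is positive at $0$. It is therefore the right boundary of $B(p_i)$ for an author $p_i$ with location in $(-5,0)$ and weight in $[2,4]$.

So $p_i$ is adjacent to $q_j$ exactly when $i\ne j$. This persists when the points move in small disjoint squares having $p_i$ and $q_j$ as lower left corners. We call a configuration with one point of the right type in each square a \emph{crown}. Its complex is the boundary of an $(m+1)$-simplex. We choose the squares inside the box $\Lambda:=[-6,2]\times[1,5]$, and so small that the square of $q_0$ lies strictly below those of the other documents.

Consider the horizontal translates of $\Lambda$ by multiples of $40$. Points in different boxes are never adjacent. Call a box \emph{isolated} if every point $(x,a)$ of either type outside the boxes has horizontal distance more than $5a$ from it. The forbidden region has finite intensity, so this event has positive probability. It depends only on the points outside the boxes.

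Condition on all points outside the isolated boxes. Then $\beta_m^{(n)}$ is a constant plus the sum of the Betti numbers of the contents of the isolated boxes, up to two boxes at the ends of $[0,n]$, on which we also condition. The summands are i.i.d. They are not constant, since a box can be empty or can contain exactly a crown. Hence $\Var\beta_m^{(n)}\ge cn$ for large $n$. \qed

\section{Proof of Proposition~\ref{prop:hub}}\label{sec:hub}

We cut the region around the hub into blocks. After the collapse, the error is controlled by the few documents that interact across block boundaries.

Let $\zeta(q)$ be the number of cliques of dimension $m$ or $m+1$ that contain $q$. Let each such clique send unit mass from its lightest vertex to each of its vertices. By stationarity, the mean mass sent from $[0,1]$ equals the mean mass received there, so
\[ \E\sum_{q\text{ in }[0,1]}\zeta(q)\le(m+2)\,\E\sum_{q\text{ in }[0,1]}\xi(q)<\infty. \]
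The same argument for edges shows that every document sees only finitely many others. Hence the largest horizontal distance $\rho(q)$ from $q$ to a document it sees or to an adjacent author is finite.

Given a partition into blocks of length $L$, call $q$ \emph{exposed} if $\rho(q)$ is at least the distance from $q$ to the nearer end of its block. The expected sum of $\zeta(q)$ over the exposed documents in a block is $L\eta_L$, where
\[ \eta_L:=\E\sum_{q\text{ in }[0,1]}\zeta(q)\min(1,2\rho(q)/L)\xrightarrow[L\to\infty]{}0. \]

\begin{proof}[Proof of Proposition~\ref{prop:hub}]
Fix $L$ and $R\ge1$. Put $k:=\lceil Ra/L\rceil$ and partition $J:=[x-kL,x+kL)$ into $2k$ blocks $I_j$ of length $L$. In the hub limit, eventually $J\subseteq W$.

\emph{Step 1: passing to blocks.} Consider the complexes
\[ X:=K(W)^\vis,\qquad X^+:=(K(W)\cup\Delta_p(W))^\vis, \]
and the corresponding complexes $X_j,X_j^+$ for the blocks. From all of them, delete the exposed documents in $J$. A clique that contains a non-exposed document in $I_j$ lies in $I_j$, and so do all its common neighbors in $\PP$. Hence $X$ becomes the disjoint union of the pruned $X_j$ and a complex $Y$ outside $J$. Likewise, $X^+$ becomes the disjoint union of the pruned $X_j^+$ and a complex $Y^+\supseteq Y$. Every simplex of $Y^+\setminus Y$ is a clique in $B(p)$. By Lemma~\ref{lem:collapse} and~\eqref{eq:lip},
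\begin{equation}\label{eq:cut}
\Bigl|D_pF(W)-\sum_jD_pF(I_j)\Bigr|\le4\sum_{q\text{ in }J,\text{ exposed}}\zeta(q)+\sum_{q\in\PP'\cap B(p),\ q\text{ not in }J}\xi(q).
\end{equation}
The right side has mean at most $8kL\eta_L+Ca\int(b-R)_+\,\mu'(\mathrm db)$. After division by $a$, its upper limit is at most $8R\eta_L+CR^{1-\alpha'}$.

\emph{Step 2: averaging over blocks.} Put $t_j:=\dist(x,I_j)/a$. Then $D_pF(I_j)=h(I_j,t_j)$, unless $I_j$ contains a document with weight in $[t_j,t_j+L/a]$. This exception has probability at most $CL^2/a$. By the Cauchy--Schwarz inequality, replacing each $D_pF(I_j)$ by $h(I_j,t_j)$ changes the sum by $O(a^{1/2})$ in $L^1$. The $h(I_j,t_j)$ are independent with bounded variances, and $t\mapsto\E h([0,L],t)$ is continuous. Convergence of Riemann sums now gives
\[ \frac1a\sum_jD_pF(I_j)\longrightarrow\frac2L\int_0^R\E h([0,L],t)\dd t\qquad\text{in }L^1. \]

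\emph{Step 3: removing the cutoffs.} Let $\kappa^{(L)}$ be the expression under the limit in~\eqref{eq:kappa}. Steps 1 and 2 and~\eqref{eq:htail} show that, in the hub limit,
\[ \limsup\E\bigl|D_pF(W)/a-\kappa^{(L)}\bigr|\le\eps_L:=\inf_{R\ge1}\bigl(8R\eta_L+CR^{1-\alpha'}\bigr). \]
Since $\eps_L\to0$, the numbers $\kappa^{(L)}$ converge to some $\kappa_m$ with $|\kappa_m-\kappa^{(L)}|\le\eps_L$. Thus $D_pF(W)/a\to\kappa_m$ in $L^1$. Proposition~\ref{prop:cost} with $r=3$ upgrades this to $L^2$.

For continuity, realize the author weights as $u^{-\gamma}$ with uniform marks $u$. Then $\eta_L$ increases with $\gamma$, and $C$ does not depend on $\gamma$. So $\kappa^{(L)}\to\kappa_m$ locally uniformly in $\gamma$. For each $\gamma$, the complex $K([0,L])$ is almost surely constant near $\gamma$. Our bound on $|h|$ involves only the documents, so $\kappa^{(L)}$ is continuous by dominated convergence.
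\end{proof}

\section{Proof of Theorem~\ref{thm:stab}}\label{sec:stab}

We subtract the total weights and show that the remainder has small add-one costs. Light points are controlled in $L^2$ and heavy points in $L^1$. The following elementary bound is related to the $p$-Poincar\'e inequalities of~\cite{Trauthwein}.

\begin{lemma}[Mixed Poincar\'e inequality]\label{lem:mixed}
Let $G$ be an integrable functional of a Poisson process $\Pi$ with finite intensity $\nu$, and let $\nu(H)=M$. Then
\[ \E|G-\E G|\le\Bigl(e^M\int_{H^c}\E\bigl[(D_yG)^2\one\{\Pi(H)=0\}\bigr]\,\nu(\mathrm dy)\Bigr)^{1/2}+2e^M\int_H\E|D_yG|\,\nu(\mathrm dy). \]
\end{lemma}
\begin{proof}
Put $G_0:=G(\Pi\setminus H)$. The event $\{\Pi(H)=0\}$ has probability $e^{-M}$ and is independent of $\Pi\setminus H$. So the Poincar\'e inequality bounds $(\Var G_0)^{1/2}$ by the first term.

The process on $H$ consists of a Poisson number $N$ of i.i.d.\ points with law $\nu(\cdot\cap H)/M$. Add them one at a time. Since $\Prob(N>k)\le Me^M\Prob(N=k)$, the expected absolute change caused by point $k+1$ is at most $e^M\int_H\E[|D_yG|\one\{N=k\}]\,\nu(\mathrm dy)$. Summing over $k$ bounds $\E|G-G_0|$ by half the second term.
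\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Apply the lemma to $G:=\beta_m^{(n)}-\kappa_mA_n-\kappa_m'A_n'$, where $H$ consists of the points in $[0,n]$, of either type, with weight above $n^\theta$. Then $M\le\lambda+\lambda'$. By symmetry, it suffices to prove
\[ J_1:=\int_0^n\!\int_1^{n^\theta}\E\bigl[(D_pG)^2\one\{\Pi(H)=0\}\bigr]\mu(\mathrm da)\dd x=o(s_n^2),\qquad
J_2:=\int_0^n\!\int_{n^\theta}^\infty\E|D_pG|\,\mu(\mathrm da)\dd x=o(s_n). \]
Since $\alpha\ge1/\theta$,
\begin{equation}\label{eq:sizes}
n\int_1^{n^\theta}a^2\mu(\mathrm da)=O(s_n^2),\qquad n\int_{n^\theta}^\infty a\,\mu(\mathrm da)=O(s_n).
\end{equation}
We have $D_pG=D_pF([0,n])-\kappa_ma$, so $\|D_pG\|_2/a$ is bounded by Proposition~\ref{prop:cost}. Fix a large $R$. On the set where $R\le a\le n/R^2$ and $x\in[n/R,n-n/R]$, Proposition~\ref{prop:hub} bounds this ratio by a quantity that tends to $0$ as $R\to\infty$, uniformly in $n$. Three ranges remain.
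\begin{itemize}
\item The other values of $x$ contribute $O(s_n^2/R)$ to $J_1$ and $O(s_n/R)$ to $J_2$.
\item Weights $a<R$ contribute $O(n)=o(s_n^2)$ to $J_1$.
\item Weights $a>n/R^2$ contribute $O(n^{2-\alpha})=o(s_n)$ to $J_2$, because $2-1/\gamma<\gamma$.
\end{itemize}
Letting $n\to\infty$ and then $R\to\infty$ proves~\eqref{eq:lin}.

The sums $A_n$ and $A_n'$ are independent and compound Poisson. For $\gamma>1/2$, the log-characteristic function of $n^{-\gamma}(A_n-\E A_n)$ is~\eqref{eq:stable} with lower limit $n^{-\gamma}$, so this variable converges to $S$. For $\gamma=1/2$, the weights above $\sqrt n$ contribute $O(\sqrt n)$ in $L^1$. The other weights have a sum with variance $\lambda n\log n$ and jumps of size at most $\sqrt n$, so $(n\log n)^{-1/2}(A_n-\E A_n)$ converges to $\NN(0,\lambda)$. For $\gamma<1/2$, the variance of $A_n$ is $O(n)$. The same statements hold for $A_n'$, and the limit law follows.
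\end{proof}

\section{Proof of Theorem~\ref{thm:sign}}\label{sec:sign}

We split $\kappa_m$ into a gain and a loss. Crowns give lower bounds on both, and links give upper bounds.

Write $K:=K([0,L])$, $\Delta_t:=\Delta_t([0,L])$ and $K_t:=K\cap\Delta_t$. Let $\nul(t)$ be the dimension of the kernel of $H_{m-1}(K_t)\to H_{m-1}(K)$, with $\nul(t):=0$ if $m=0$. Let $\rk(t)$ be the rank of $H_m(K_t)\to H_m(K)$. The Mayer--Vietoris sequence gives
\[ h([0,L],t)=\nul(t)-\rk(t)+\one\{m=0,\ \Delta_t\ne\varnothing\}. \]
The last term integrates to at most the largest document weight, whose mean is $o(L)$. Therefore
\begin{equation}\label{eq:pm}
\kappa_m=2\lim_{L\to\infty}(\kappa_L^+-\kappa_L^-),\qquad
\kappa_L^+:=\frac1L\int_0^\infty\E\nul(t)\dd t,\qquad\kappa_L^-:=\frac1L\int_0^\infty\E\rk(t)\dd t.
\end{equation}
For $t\le1$ we have $K_t=K$. Hence $\nul(t)=0$ for $t\le1$, and
\begin{equation}\label{eq:loss}
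\kappa_L^-\ge\E\beta_m(K)/L.
\end{equation}
Isolated boxes containing exactly a crown give $\E\beta_m(K)\ge cL$ for large $L$. This proves part~(a).

From now on, $m\ge1$. Build $K$ by adding the documents in order of decreasing weight. Let $\lk(q)$ be the Dowker complex between the authors in $[0,L]$ adjacent to $q$ and the documents of $U(q)$ in $[0,L]$. We use reduced Betti numbers $\tilde\beta$, with $\tilde\beta_{-1}(\varnothing)=1$.

\begin{lemma}[Links]\label{lem:link}
Adding $q$ increases $\beta_k$ by at most $\tilde\beta_{k-1}(\lk(q))\le(1+V(q))^k$.
\end{lemma}
\begin{proof}
If $q$ is a vertex of $K$, adding it attaches a cone over its link among the heavier documents. So the increase is at most $\tilde\beta_{k-1}$ of that link. Suppose that a vertex $r$ of the link is not seen by $q$, and let $s$ block $\{q,r\}$. Then $s$ is heavier than $q$ and closer to $q$ than $r$ is. By convexity, $s$ can be added to every simplex of the link that contains $r$. Deleting the unseen vertices, farthest first, thus collapses the link onto $\lk(q)$, which has at most $V(q)$ vertices.
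\end{proof}

\subsection{Proof of Theorem~\ref{thm:sign}---negative sign}
Put $\eps:=\alpha-1$ and let $\eps\downarrow0$. Constants in this subsection do not depend on $\eps$. We show that
\begin{equation}\label{eq:neg}
\liminf_{L\to\infty}\kappa_L^-\ge c\,\eps\,e^{-2\lambda/\eps},\qquad\limsup_{L\to\infty}\kappa_L^+\le C\eps^2e^{-2\lambda/\eps},
\end{equation}
which implies part~(b).

\emph{The loss.} Restrict the square of $q_0$ to weights at most $1+\eps$. Consider the event that a crown is present, that no further document is adjacent to any point of its author squares, and that no further author is adjacent to any point of the restricted square. The first forbidden region has bounded intensity. The second has intensity at most $2\lambda(1+\eps)^2/\eps+C$. The event therefore has probability at least $c\eps e^{-2\lambda/\eps}$.

On this event, every simplex containing $q_0$ is witnessed by an author of the crown, and each of these has only $m+1$ neighbors. So $\{q_0,\dots,q_m\}$ is a maximal simplex, and it has coefficient zero in every boundary. It occurs in the $m$-cycle of the crown. Hence such cycles in different translates of $\Lambda$ are linearly independent in homology. With~\eqref{eq:loss}, this proves the first bound.

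\emph{The gain.} We have $\nul(t)\le\beta_{m-1}(K_t)\one\{t>1\}$. If $U(q)$ lies in the window and one author in the window is adjacent to $q$ and to all of $U(q)$, then $\lk(q)$ is a nonempty simplex. Let $E_b$ be the event that no author in $\PP$ is adjacent to $q=(0,b)$ and to all of $U(q)$. Lemma~\ref{lem:link}, the Mecke formula and dominated convergence give
\begin{equation}\label{eq:gain}
\limsup_{L\to\infty}\kappa_L^+\le\lambda'\int(b-1)\,\E\bigl[(1+V(q))^{m-1}\one_{E_b}\bigr]\,\mu'(\mathrm db).
\end{equation}

Put $\ell:=b^{\alpha'}\max(d_+,d_-)/\lambda'$. We claim that every author $(x,a)$ with $|x|\le ab-\ell$ is adjacent to all $(z',b')\in U(q)$. This is clear if $|z'|\le\ell$. If $|z'|>\ell$, the segment from $q$ to $(z',b')$ passes above a document of weight at least $2b$ within distance $\ell$ of $q$. Thus $(b'-b)/|z'|\ge b/\ell\ge1/a$, and $|x-z'|\le ab+|z'|\le ab'$.

Let $Z:=1+\max(d_+,d_-)/\lambda'$, and assume that $\eps(\alpha'-1)\le1/2$. Given the documents, the mean number of these authors is
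\[ 2\lambda\int(ab-\ell)_+\,\mu(\mathrm da)\ge\frac{2\lambda b}{\eps}\bigl(b^{\alpha'-1}Z\bigr)^{-\eps}\ge\frac{2\lambda}{\eps}\sqrt b\,Z^{-\eps}\ge\frac{2\lambda}{\eps}\Bigl(1+\frac{\log b}2-\eps\log Z\Bigr). \]
Therefore $\Prob(E_b\mid\PP')\le e^{-2\lambda/\eps}b^{-\lambda/\eps}Z^{2\lambda}$. By Lemma~\ref{lem:V}, $\E[(1+V(q))^{m-1}Z^{2\lambda}]$ is a finite constant. Since $\int(b-1)b^{-\lambda/\eps}\mu'(\mathrm db)\le\alpha'\eps^2/\lambda^2$, the second bound in~\eqref{eq:neg} follows from~\eqref{eq:gain}. \qed

\subsection{Proof of Theorem~\ref{thm:sign}---positive sign and zeros}
Here the point is that a gain needs $m+1$ authors, whereas a loss needs $m+2$.

\begin{lemma}[Matchings]\label{lem:match}
If the Dowker complex of a finite bipartite graph has $\tilde\beta_{m-1}\ne0$, where $m\ge1$, then the graph has a matching with $m+1$ edges.
\end{lemma}
\begin{proof}
By K\H{o}nig's theorem, it suffices to show that a vertex cover of size at most $s$, with $s\ge1$, forces $\tilde\beta_j=0$ for all $j\ge s-1$. For $s=1$, the complex is a simplex or empty. For $s\ge2$, take a vertex $v$ of the cover and build the complex on the side of $v$. The deletion and the link of $v$ are Dowker complexes of graphs with covers of size at most $s-1$. Induction and the exact sequence $\tilde H_j(\text{deletion})\to\tilde H_j(\text{complex})\to\tilde H_{j-1}(\text{link})$ finish the proof.
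\end{proof}

\begin{proof}[Proof of parts~(c) and~(d)]
Let $\lambda\downarrow0$, with constants independent of $\lambda$. With probability at least $c\lambda^{m+1}$, a box is isolated and contains exactly a crown without $p_0$. Its complex is then a cone with apex $q_0$ over the boundary of $\{q_1,\dots,q_{m+1}\}$. It contributes $1$ to $\nul(t)$ for all $t$ in a fixed interval above the square of $q_0$. Hence $\liminf_L\kappa_L^+\ge c\lambda^{m+1}$. It remains to show that $\sup_L\kappa_L^-=o(\lambda^{m+1})$.

We use $\rk(t)\le\beta_m(K_t)$. Suppose that adding $q$ increases $\beta_m$. By Lemmas~\ref{lem:link} and~\ref{lem:match}, there are distinct documents $r_0,\dots,r_m\in U(q)$ and distinct authors $p_i\in B(q)\cap B(r_i)$. Moreover, the component of $q$ in the bipartite graph contains a further author, since a complex on $m+1$ vertices has $\beta_m=0$. So some document adjacent to one of the $p_i$ has a neighbor other than $p_0,\dots,p_m$.

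For $q=(0,b)$, the Mecke formula now gives
\begin{equation}\label{eq:dct}
\frac{\kappa_L^-}{\lambda^{m+1}}\le\lambda'\int b\,\E\Bigl[(1+V(q))^m\sum_{r_0,\dots,r_m}\int_{\prod_iB(q)\cap B(r_i)}\pi_\lambda\prod_i\mathrm dx_i\,\mu(\mathrm da_i)\Bigr]\mu'(\mathrm db).
\end{equation}
The sum runs over distinct elements of $U(q)$. The factor $\pi_\lambda$ is the conditional probability, given the documents, that one of the finitely many documents adjacent to the points $p_i=(x_i,a_i)$ has a neighbor in $\PP$. Thus $\pi_\lambda\to0$ pointwise. By dominated convergence, it suffices to show that~\eqref{eq:dct} is finite with $\pi_\lambda$ replaced by $1$.

Condition~\eqref{eq:cond} is equivalent to $(m+1)(1-(\alpha-1)(\alpha'-1))<\alpha'-1$. As $\alpha\le2$, we can choose $\chi\in(0,\alpha-1)\subseteq(0,1)$ with
\begin{equation}\label{eq:chi}
(m+1)(1-\chi(\alpha'-1))<\alpha'-1.
\end{equation}
Let $r_i$ have coordinates $(u_i,y_i)$ in~\eqref{eq:scale}. A common neighbor of $q$ and $r_i$ has weight at least $b^{\alpha'-1}|u_i|/(2\lambda'y_i)$. So the $\mathrm dx\,\mu(\mathrm da)$-measure of $B(q)\cap B(r_i)$ is at most
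\[ Cb^{1-\chi(\alpha'-1)}(y_i/|u_i|)^\chi. \]
By~\eqref{eq:chi}, the resulting power of $b$ in~\eqref{eq:dct} is $\mu'$-integrable.

The remaining factor is $\E[(1+V(q))^m\sum\prod_i(y_i/|u_i|)^\chi]$, which does not depend on $b$. The point $(u,y)$ is visible only if no point with second coordinate at least $2$ lies within distance $|u|/y$ of $q$ on the same side. This has probability $\exp(-2^{-\alpha'}|u|/y)$. Inserting $m+1$ points raises $V(q)$ by at most $m+1$. The Mecke formula and H\"older's inequality therefore bound the factor by
\[ C\Bigl(\iint(y/|u|)^\chi e^{-c|u|/y}\dd u\,\mu'(\mathrm dy)\Bigr)^{m+1}\le C\Bigl(\int y\,\mu'(\mathrm dy)\Bigr)^{m+1}<\infty. \]
This proves part~(c).

For part~(d), take $\lambda$ so small that $\kappa_m>0$ at $\gamma=1-\gamma'>1/2$. By part~(b) and the continuity in Proposition~\ref{prop:hub}, $\kappa_m$ vanishes at some $\gamma\in(1-\gamma',1)$. Now apply Theorem~\ref{thm:stab}.
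\end{proof}

\section{Proof of Theorem~\ref{thm:simp}}\label{sec:simp}

We use the same scheme, with degrees in the role of $\xi$. Let $T(W)$ count the sets of $m+1$ authors in $W$ that share a document in $W$, and let $N(q)$ be the degree of $q$.

A simplex counted by $S_{n,m}-T([0,n])\ge0$ has a vertex $p$ and a witness $q$ of which exactly one is in $[0,n]$. By the Mecke formula, for $\chi\in(0,1)$,
\[ \E\bigl[S_{n,m}-T([0,n])\bigr]\le C\iint ab\min(ab,n)\,b^m\dd\mu\dd\mu'\le Cn^\chi\iint(ab)^{2-\chi}b^m\dd\mu\dd\mu'. \]
Since $2-\alpha<\gamma$ and $m+2-\alpha'<(m+1)\gamma'$, the last integral is finite for some $\chi<\theta$. We may therefore replace $S_{n,m}$ by $T([0,n])$.

For $I\subseteq[1,\infty)$, let $Z_I$ be the sum of $N(q)^m$ over the documents in $B(p)$ with weight in $I$. Then
\[ 0\le D_qT(W)\le N(q)^{m+1},\qquad0\le D_pT(W)\le Z_{[1,\infty)}. \]
Also $\|N(q)\|_r\le C_rb$ and $\E Z_{[1,\infty)}\le Ca$. Minkowski's inequality, applied given $\PP'$, yields
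\begin{equation}\label{eq:Z}
\E Z_I^2\le Ca^2\Bigl(\int_Ib^{m+1}\dd\mu'\Bigr)^2+Ca\int_Ib^{2m+1}\dd\mu'.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:simp}---normal limit}
For $\theta<1/2$, the add-one costs have dominating variables, independent of $W$, with $L^2$-norms at most $Ca$ and $Cb^{m+1}$. Both bounds are square integrable in the weight. The costs stabilize, because they depend only on the finitely many points within graph distance two. So the argument of Section~\ref{ssec:block} applies to $T$. A crown contains $m+1$ authors with a common document, so Section~\ref{ssec:crown} gives $\sigma^2>0$. \qed

\subsection{Proof of Theorem~\ref{thm:simp}---critical and stable limits}
\emph{Document hubs.} In the hub limit, the number of neighbors of $q$ in $W$, divided by $b$, converges to $2\lambda/(1-\gamma)$ in every $L^r$. Two independent points drawn from the normalized intensity on $B(q)$ have tight weights, and their distance tends to infinity in probability. The probability that they already share a document thus tends to $0$. So the expected number of simplices already present in $B(q)$ is $o(b^{m+1})$. Hence, in $L^1$ and by the moment bound also in $L^2$,
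\[ \frac{D_qT(W)}{b^{m+1}}\longrightarrow\tau_m':=\frac1{(m+1)!}\Bigl(\frac{2\lambda}{1-\gamma}\Bigr)^{m+1}. \]

\emph{Author hubs.} The cost $D_pT(W)$ counts the sets of $m$ authors in $W$ with a witness in $B(p)$ located in $W$. If such a set is not counted by a block of $J$, its witnesses in $B(p)$ are exposed or lie outside $J$. So~\eqref{eq:cut} holds for $T$, with $N(q)^m$ in place of $\xi$ and $\zeta$. Let $h(W,t)$ now count the sets of $m$ authors in $W$ with a witness in $W$ of weight at least $t$. Then $\E h(W,t)\le C|W|\int_{b\ge t}b^m\dd\mu'$.

Steps 1--3 of Section~\ref{sec:hub} apply with the tail $\int_R^\infty b^{m+1}\dd\mu'$ in place of $R^{1-\alpha'}$. They give $D_pT(W)/a\to\tau_m$ in $L^1$, with $\tau_m$ defined by~\eqref{eq:kappa} for the new $h$. Since $h\ge0$ and $\E h([0,L],1)\ge cL$ for large $L$, we have $\tau_m>0$.

\emph{Linearization.} The variable $b^{m+1}$ is Pareto with exponent $\alpha'/(m+1)$. Apply Lemma~\ref{lem:mixed} to
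\[ G:=T([0,n])-\tau_mA_n-\tau_m'\sum_{q\text{ in }[0,n]}b^{m+1}, \]
calling a document heavy if $b>b_n:=n^{\theta/(m+1)}$. The estimates of Section~\ref{sec:stab} carry over for documents. They also carry over for $J_2$, which involves only $L^1$-norms.

It remains to bound $J_1$ for authors. If there is no heavy point, then for every $R$,
\[ |D_pG|\le\min\bigl(|D_pG|,\,Z_{[1,R]}+\tau_ma\bigr)+Z_{(R,b_n]}. \]
For fixed $R$, the minimum divided by $a$ is bounded in $L^3$ and tends to $0$ in probability in the hub limit. As before, it contributes $o(s_n^2)$ to $J_1$. Next, $n\int_1^{b_n}b^{2m+2}\dd\mu'=O(s_n^2)$. With~\eqref{eq:sizes} and~\eqref{eq:Z}, this bounds the contribution of $Z_{(R,b_n]}$ by
\[ Cs_n^2\Bigl(\Bigl(\int_R^\infty b^{m+1}\dd\mu'\Bigr)^2+\frac1R\Bigr). \]
Letting $R\to\infty$ gives $J_1=o(s_n^2)$. The limit law follows as in Section~\ref{sec:stab}. \qed

\end{document}
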